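\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CFK}{\mathit{CFK}^\infty}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title{A short proof of Hedden's conjecture for nonzero even winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
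Johanningsmeier, Kim, and Miller showed that no pattern of winding number $2$, $4$, or $6$ modulo $8$ acts as a homomorphism on the smooth concordance group. We give a short proof that uses only standard properties of $d$-invariants, and then extend it to every nonzero even winding number.
\end{abstract}

\maketitle

\section{Introduction}

Tying a solid torus into a knot $K$ carries a \emph{pattern} $P\subset S^1\times D^2$ to the satellite knot $P(K)$. This operation descends to a self-map of the smooth concordance group $\mathcal C$, which is expected to be additive only in trivial cases. The purpose of this note is to give a simpler proof of the following theorem.

\begin{theorem}[Johanningsmeier--Kim--Miller \cite{JKM}]\label{thm:main}
If the winding number $w$ of a pattern $P$ is even and $8\nmid w$, then the induced map $P\colon\mathcal C\to\mathcal C$ is not a homomorphism.
\end{theorem}

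The theorem is a case of a conjecture of Hedden, which would exclude all $w$ with $|w|\geq2$.

\begin{conjecture}[{see \cite[Conjecture 1]{HPC}}]
The only homomorphisms of $\mathcal C$ induced by patterns are zero, the identity, and reversal.
\end{conjecture}

Whitehead doubling and cabling were treated by Gompf \cite{Gompf} and Hedden \cite{Hedden}. Miller \cite{Miller} found an obstruction from Casson--Gordon signatures, and Eldridge \cite{Eldridge} recently settled the conjecture for braided and squeezed patterns with $w\geq 2$. The only earlier proof of Theorem~\ref{thm:main} that we know has two parts. One is the linking number obstruction of Lidman, Miller, and Pinz\'on-Caicedo \cite{LMP}, proved by controlling $d$-invariants under null-homologous surgeries, twists, and clasper surgeries. The other is the verification of its hypothesis in \cite{JKM}, which converts $P$ to a cable by crossing changes and computes with the block circulant matrices of the lifted surgery diagrams.

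We use neither part. The first is replaced by the following inequality, which comes from a single cobordism with $m$ two-handles. Here $\delta_m$ is the $d$-invariant of the spin structure on the $m$-fold branched cover, and $L_m$ is the linking matrix of the framed lifts of $\{*\}\times\partial D^2$ to $\Sigma_m(P(U))$; see Section~\ref{sec:def}.

\begin{proposition}\label{prop:ineq}
Let $m\geq2$ be a power of $2$ dividing the winding number of $P$. Suppose that the upper left $k\times k$ block of $L_m$ is negative definite. Then there is a constant $C$ such that, for every knot $K$,
\[
\delta_m(P(K))\leq-2k\,V_0(K)+2(m-k)\,V_0(-K)+C.
\]
\end{proposition}

The matrix computations are replaced by a comparison of two spin structures (Lemma~\ref{lem:spin}). It allows us to take $k=m/2$, and Theorem~\ref{thm:main} follows because $2V_0(T)-V_0(T\#T)$ is unbounded on torus knots.

Several ideas come from earlier work. Testing additivity with $d$-invariants of branched covers and large torus knots is the strategy of \cite{LMP}. Passing to the $4$-fold cover when the $2$-fold cover gives no information is due to \cite{JKM}. Definite cobordisms from branched covers of satellites to surgeries on the companion appear in \cite{HK,HPC}. The reducible surgery in our cobordism is classical (compare \cite{GordonSat}), as is the behavior of spin structures near a branch set. The non-additivity of $V_0$ on torus knots is well known; see \cite{BH}.

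Finally, Proposition~\ref{prop:ineq} imposes no sign condition outside the chosen block. With one further computation for torus knots, it therefore also covers multiples of $8$. This extension appears to be new. It is proved in the appendix, which is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:even}
No pattern of nonzero even winding number induces a homomorphism of $\mathcal C$.
\end{theorem}

\section{Definitions and examples}\label{sec:def}

Write $U$ for the unknot and $-K$ for the reversed mirror image of $K$. We view the solid torus as the exterior of an unknot $\eta\subset S^3$, so that $\lk(P(U),\eta)=w$. Let $m\geq2$ be a power of $2$ dividing $w$. The $m$-fold cyclic branched cover $\Sigma_m(J)$ of any knot $J$ is a $\Z/2$-homology sphere \cite{GordonAspects}. It therefore has rational linking numbers and a unique spin structure $\s_0$.

\begin{definition}
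Let $\eta_1,\dots,\eta_m$ be the lifts of $\eta$ to $Y=\Sigma_m(P(U))$, in cyclic order. Let $\mu_i$ be the meridian of $\eta_i$, and let $\lambda_i$ be the longitude of $\eta_i$ that lifts the $0$-framed longitude of $\eta$. Set
\[
L_m=\big(\lk_Y(\eta_i,\lambda_j)\big)_{i,j=1}^m .
\]
This matrix is symmetric, and its entries depend only on $j-i$ modulo $m$. We call its diagonal entry $f_m$.
\end{definition}

Mirroring $P$ changes the sign of $L_m$. It conjugates the induced map on $\mathcal C$ by the mirror automorphism, so it does not affect whether that map is a homomorphism.

Let $X$ be the exterior of $\eta_1\cup\dots\cup\eta_m$ in $Y$. The satellite $P(K)$ is formed by replacing a neighborhood of $\eta$ with the exterior $E_K$ of $K$. Hence
\begin{equation}\label{eq:splice}
\Sigma_m(P(K))=X\cup E_K\cup\dots\cup E_K,
\end{equation}
where the $i$th copy of $E_K$ is glued by $\mu_K=\lambda_i$ and $\lambda_K=\mu_i$. Curves in $X$ have the same linking numbers in $\Sigma_m(P(K))$ as in $Y$, since in any rational $2$-chain we can replace meridian discs of the $\eta_i$ by Seifert surfaces for $K$.

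Recall that the concordance invariant $V_0(K)$ is the least $c\geq0$ such that the generator of $H_0(\CFK(K))$ is represented by a cycle with both filtration levels at most $c$. We use four standard facts.

\begin{enumerate}
\item[(F1)] The $d$-invariant of spin$^c$ rational homology spheres is additive under connected sum and changes sign with orientation. If $(W,\s)$ is a negative definite spin$^c$ cobordism with $b_1(W)=0$ from one rational homology sphere $Y_0$ to another $Y_1$, then \cite{OSd}
\[
d(Y_0,\s)\leq d(Y_1,\s)-\tfrac14\big(c_1(\s)^2+b_2(W)\big).
\]
\item[(F2)] The formula $\delta_m(J)=d(\Sigma_m(J),\s_0)$ defines a homomorphism $\mathcal C\to\Q$ \cite{MO,Jabuka}.
\item[(F3)] For each rational $r>0$ there is a constant $C_r$ such that, for all knots $K$ and spin$^c$ structures $\mathfrak t$,
\[
|d(S^3_r(K),\mathfrak t)+2V_0(K)|\leq C_r,\qquad |d(S^3_{-r}(K),\mathfrak t)-2V_0(-K)|\leq C_r.
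\]
The first bound is the surgery formula \cite[Proposition 1.6]{NiWu} combined with $V_0-j\leq V_j\leq V_0$. The second follows by reversing orientation.
\item[(F4)] The functor $\CFK$ takes connected sums to tensor products and mirror images to duals \cite{OSk}. Put $T_q=T_{q,q+1}$ and $t_i=i(i+1)/2$. Then $\CFK(T_q)$ is the staircase with steps $1,q-1,2,q-2,\dots,q-1,1$ \cite{OSl}. Its degree zero part has a basis $x_0,\dots,x_{q-1}$, where $x_i$ is a cycle that generates $H_0$ and lies at filtration level $(t_i,t_{q-1-i})$.
\end{enumerate}

\begin{example}\label{ex:torus}
By (F4), $V_0(T_q)=t_{\lfloor q/2\rfloor}$ and $V_0(-T_q)=0$. For $q=2p$, both filtration levels of $x_{p-1}\otimes x_p$ equal $t_{p-1}+t_p=2t_p-p$. Thus
\[
V_0(T_{2p})=t_p\qquad\text{and}\qquad V_0(T_{2p}\#T_{2p})\leq2t_p-p.
\]
\end{example}

\section{Proof of main theorem}

We first find a definite block of $L_m$ of size $m/2$. We then prove Proposition~\ref{prop:ineq} and apply it to the knots of Example~\ref{ex:torus}.

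\subsection{A definite block}

\begin{lemma}\label{lem:spin}
If $w/m$ is odd, then $f_m\neq0$.
\end{lemma}

\begin{proof}
Let $\pi\colon Y\to S^3$ be the branched covering and let $B=\pi^{-1}(P(U))$. On $Y\smallsetminus B$ we have the restriction of $\s_0$ and the pullback $\s'$ of the spin structure of $S^3$. They differ by a homomorphism $\varphi\colon H_1(Y\smallsetminus B)\to\Z/2$. Near a point of $B$, the map $\pi$ has the form $(x,z)\mapsto(x,z^m)$, whose derivative makes $m-1$ full turns along a meridian of $B$. Since $m-1$ is odd, $\varphi\neq0$. By Alexander duality, $H^1(Y\smallsetminus B;\Z/2)$ has only one nonzero element, namely $\gamma\mapsto\frac1m\lk(\pi_*\gamma,P(U))$ mod $2$. Hence $\varphi(\eta_1)\equiv w/m\equiv1$, so $\s_0$ and $\s'$ differ along $\eta_1$.

Attach a $2$-handle to $Y\times I$ along $\eta_1$ with framing $\lambda_1$, and call the result $M$. Exactly one of the two spin structures on the attaching solid torus extends over the handle. This one is $\s'$, because $\pi$ identifies the framed curve $\eta_1$ with the $0$-framed unknot $\eta$, whose trace $S^2\times D^2$ is spin. So $\s_0$ does not extend, and $M$ is not spin. As $H_1(M)$ has odd order, Wu's formula shows that the intersection form on $H_2(M)\cong\Z$ is odd. A generator has square $n^2f_m$, where $n$ is the order of $[\eta_1]\in H_1(Y)$. Therefore $f_m\neq0$.
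\end{proof}

\begin{corollary}\label{cor:block}
If $w$ is even and $8\nmid w$, then for some $m\in\{2,4\}$ dividing $w$, the upper left $\frac m2\times\frac m2$ block of $L_m$ is definite.
\end{corollary}

\begin{proof}
If $f_2\neq0$, take $m=2$. Otherwise Lemma~\ref{lem:spin} shows first that $w\equiv4$ mod $8$, and then that $f_4\neq0$. The first row of $L_4$ has the form $(f_4,\alpha,\beta,\alpha)$. A branched covering $\pi$ of rational homology spheres satisfies $\lk(\gamma,\pi^{-1}\gamma')=\lk(\pi_*\gamma,\gamma')$, as one sees by pulling back a rational $2$-chain bounded by $\gamma'$. Applying this to the maps from $\Sigma_4(P(U))$ to $S^3$ and to $\Sigma_2(P(U))$ gives
\[
f_4+2\alpha+\beta=0\qquad\text{and}\qquad f_4+\beta=f_2=0.
\]
So $\alpha=0$, and the upper left $2\times2$ block of $L_4$ is $f_4$ times the identity.
\end{proof}

\subsection{A definite cobordism}

\begin{proof}[Proof of Proposition~\ref{prop:ineq}]
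Choose $r_1=\dots=r_k$ to be a positive integer so large that the upper left $k\times k$ block of
\[
L'=L_m+\diag(1/r_1,\dots,1/r_m)
\]
is negative definite. Then choose $r_{k+1}=\dots=r_m=-1/N$, with the integer $N>0$ so large that the Schur complement of this block is negative definite as well. Now $L'$ is negative definite. Write $r_i=a_i/b_i$ in lowest terms. None of these choices depends on $K$.

On the $i$th gluing torus of \eqref{eq:splice}, take the simple closed curve
\[
\gamma_i=a_i\mu_K+b_i\lambda_K=a_i\lambda_i+b_i\mu_i.
\]
Let $W$ be the cobordism obtained from $\Sigma_m(P(K))\times I$ by attaching a $2$-handle along each $\gamma_i$, with the framing given by the torus. Computing in $Y$, we find that this framing is $a_i^2f_m+a_ib_i$ and that $\lk(\gamma_i,\gamma_j)=a_ia_j(L_m)_{ij}$ for $i\neq j$. So in the basis given by the handles, the rational intersection form of $W$ is
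\[
Q=DL'D,\qquad D=\diag(a_1,\dots,a_m).
\]
It is negative definite and independent of $K$. In particular, the outgoing boundary $\partial_+W$ is a rational homology sphere.

Surgery on a curve in a separating torus, with the torus framing, yields the connected sum of the Dehn fillings of the two sides along that curve. Indeed, the surgery solid torus splits into two $3$-dimensional $2$-handles, one attached to each side, and the torus becomes a sphere. Therefore
\[
\partial_+W=Z\,\#\,S^3_{r_1}(K)\,\#\cdots\#\,S^3_{r_m}(K),
\]
where $Z$, the filling of $X$ along the $\gamma_i$, does not depend on $K$.

Since $W$ has only $2$-handles, $\s_0$ extends to a spin$^c$ structure $\s$ on $W$. The class $c_1(\s)$ vanishes on the incoming boundary $\partial_-W$, so it lifts to some $c\in H^2(W,\partial_-W)=\Z^m$. After twisting $\s$ by an element of this group, we may assume that $c\in\{0,1\}^m$. Then $c_1(\s)^2=c^{\intercal}Q^{-1}c$ is bounded independently of $K$, as are the finitely many $d$-invariants of $Z$. By (F1),
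\[
\delta_m(P(K))\leq\sum_{i=1}^m d(S^3_{r_i}(K),\s)+C'
\]
with $C'$ independent of $K$. Exactly $k$ of the slopes $r_i$ are positive, so (F3) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m$ from Corollary~\ref{cor:block}. After mirroring $P$ if necessary, Proposition~\ref{prop:ineq} applies with $k=m/2$. For $T=T_{2p}$, Example~\ref{ex:torus} gives
\[
\delta_m(P(T))\leq-mt_p+C\qquad\text{and}\qquad\delta_m\big(P(-(T\#T))\big)\leq m(2t_p-p)+C.
\]
By (F2),
\[
\delta_m\big(P(T)\,\#\,P(T)\,\#\,P(-(T\#T))\big)\leq3C-mp,
\]
which is negative for large $p$. If $P$ induced a homomorphism, the knot on the left would be slice and its $\delta_m$ would vanish.
\end{proof}

\begin{remark}
Under the hypothesis of Theorem~\ref{thm:main}, it is also noted in \cite{JKM} that some $P(K)\#P(-K)$ is not slice. A reader willing to quote \cite{LMP} obtains this from Lemma~\ref{lem:spin} and the proof of Corollary~\ref{cor:block} alone. The hypothesis needed (see \cite[Theorem 1.3]{JKM}) is that the off-diagonal entries of $L_m$ are not all zero and that no two have opposite signs. In our two cases the first row of $L_m$ is $(f_2,-f_2)$ or $(f_4,0,-f_4,0)$, with $f_m\neq0$. We do not prove this refinement when $8\mid w$.
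\end{remark}

\appendix
\section{All nonzero even winding numbers}

For general $w$, Lemma~\ref{lem:spin} provides only a $1\times1$ definite block. We compensate with knots on which $V_0$ is further from being additive. The computation is in the spirit of the comparisons of staircases in \cite{BCG,Tobin}.

By (F4), $\CFK(nT_q)$ is the cellular chain complex of the cubical grid $[0,q-1]^n$, tensored with the Laurent polynomial ring over $\Z/2$. Order the vertices coordinatewise and put
\[
F(u)=\sum_j t_{u_j},\qquad G(u)=\sum_j t_{q-1-u_j}.
\]
Then $F$ is increasing and $G$ is decreasing. The cell $[u,v]$ with least vertex $u$ and greatest vertex $v$ lies at filtration level $(F(v),G(u))$.

\begin{lemma}\label{lem:grid}
Let $J$ and $J'$ each be a knot of the form $nT_q$. Suppose that an order-preserving map $\phi$ from the vertices for $J$ to the vertices for $J'$ raises each of $F$ and $G$ by at most $c\geq0$. Then $V_0(J'\#-J)\leq c$.
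\end{lemma}

\begin{proof}
Boxes in a grid are contractible. So, by induction on dimension, $\phi$ extends to a chain map that carries each cell $[u,v]$ into the box $[\phi(u),\phi(v)]$. Every cell of that box has level at most $(F(\phi(v)),G(\phi(u)))$. The chain map thus raises both filtrations by at most $c$, and it is an isomorphism on homology. As an element of $\CFK(J')\otimes\CFK(J)^*$, it is a cycle that generates $H_0$ and has both levels at most $c$.
\end{proof}

\begin{lemma}\label{lem:knots}
Let $p\geq3$ be odd and let $K=T_{2p}\#-4T_p$. Then $V_0(K)\geq p/2$, $V_0(-K)=0$, and $V_0(nK)\leq n/2+p$ for all $n\geq1$.
\end{lemma}

\begin{proof}
By (F4), $V_0$ is subadditive, so $V_0(K)\geq V_0(T_{2p})-4V_0(T_p)=(p+1)/2$.

In the grid $[0,q-1]^r$, define for $0\leq s\leq r(q-1)$ the \emph{balanced} vertex
\[
b(s)=\big(\lfloor s/r\rfloor,\lfloor(s+1)/r\rfloor,\dots,\lfloor(s+r-1)/r\rfloor\big).
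\]
It increases with $s$. Its coordinates sum to $s$ and differ by at most $1$.

For the second claim, map the vertices of $[0,2p-1]$ to those of $[0,p-1]^4$ by $i\mapsto b(2i-1)$, except that the two endpoints go to $b(0)$ and $b(4p-4)$. At interior vertices $F$ is preserved, because
\[
t_{2j}=t_{j-1}+3t_j\qquad\text{and}\qquad t_{2j+1}=3t_j+t_{j+1}.
\]
At the endpoints $F$ is not raised, because $t_0=0$ and $4t_{p-1}\leq t_{2p-1}$. Up to permuting coordinates, the map commutes with the reflections of the grids that exchange $F$ and $G$, so $G$ is not raised either. Lemma~\ref{lem:grid} gives $V_0(-K)=0$.

For the third claim, given a vertex $u$ of $[0,q-1]^r$, let $x=\frac1{rq}\sum_j(u_j+\frac12)\in[0,1]$, and let $\sigma^2$ be the variance of the coordinates of $u$. Since $2t_i=(i+\frac12)^2-\frac14$, we have
\[
F(u)=\tfrac12rq^2x^2+e,\qquad G(u)=\tfrac12rq^2(1-x)^2+e,\qquad\text{where }e=\tfrac r2\big(\sigma^2-\tfrac14\big).
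\]
Always $e\geq-r/8$, and $e\leq0$ at a balanced vertex. Send each vertex of $[0,p-1]^{4n}$ with coordinate sum $s$ to the vertex $b(\lfloor(s+n)/2\rfloor)$ of $[0,2p-1]^n$. This map preserves order and changes $x$ by at most $1/(4np)$. Both grids have $rq^2=4np^2$, so the first terms of $F$ and $G$ change by at most $p$, while $e$ rises by at most $n/2$. Now apply Lemma~\ref{lem:grid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $m$ be the largest power of $2$ dividing $w$. By Lemma~\ref{lem:spin}, after mirroring $P$ if necessary, $f_m<0$. So Proposition~\ref{prop:ineq} applies with $k=1$. Suppose that $P$ induces a homomorphism, so that $h=\delta_m\circ P$ is additive. For the knot $K$ of Lemma~\ref{lem:knots} we obtain
\[
h(K)\leq-p+C\qquad\text{and}\qquad-n\,h(K)=h(-nK)\leq(m-1)(n+2p)+C.
\]
Dividing the second inequality by $n$ and letting $n\to\infty$ gives $h(K)\geq1-m$. Hence $p\leq C+m-1$ for every odd $p\geq3$, a contradiction.
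\end{proof}

\begin{thebibliography}{99}

\bibitem{BCG} J. Bodn\'ar, D. Celoria, and M. Golla, \emph{A note on cobordisms of algebraic knots}, Algebr. Geom. Topol. 17 (2017).

\bibitem{BH} M. Borodzik and J. Hom, \emph{Involutive Heegaard Floer homology and rational cuspidal curves}, arXiv:1609.08303.

\bibitem{Eldridge} A. Eldridge, \emph{The Ozsv\'ath--Szab\'o tau-invariant of braided satellites}, arXiv:2606.10351.

\bibitem{Gompf} R. Gompf, \emph{Smooth concordance of topologically slice knots}, Topology 25 (1986).

\bibitem{GordonAspects} C. McA. Gordon, \emph{Some aspects of classical knot theory}, in Lecture Notes in Math. 685, Springer, 1978.

\bibitem{GordonSat} C. McA. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. 275 (1983).

\bibitem{Hedden} M. Hedden, \emph{On knot Floer homology and cabling II}, Int. Math. Res. Not. (2009).

\bibitem{HK} M. Hedden and P. Kirk, \emph{Instantons, concordance, and Whitehead doubling}, J. Differential Geom. 91 (2012).

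\bibitem{HPC} M. Hedden and J. Pinz\'on-Caicedo, \emph{Satellites of infinite rank in the smooth concordance group}, Invent. Math. 225 (2021).

\bibitem{Jabuka} S. Jabuka, \emph{Concordance invariants from higher order covers}, Topology Appl. 159 (2012).

\bibitem{JKM} R. Johanningsmeier, H. Kim, and A. N. Miller, \emph{A partial resolution of Hedden's conjecture on satellite homomorphisms}, arXiv:2308.06890.

\bibitem{LMP} T. Lidman, A. N. Miller, and J. Pinz\'on-Caicedo, \emph{Linking number obstructions to satellite homomorphisms}, Quantum Topol. 17 (2026), 431--466.

\bibitem{MO} C. Manolescu and B. Owens, \emph{A concordance invariant from the Floer homology of double branched covers}, Int. Math. Res. Not. (2007).

\bibitem{Miller} A. N. Miller, \emph{Homomorphism obstructions for satellite maps}, arXiv:1910.03461.

\bibitem{NiWu} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).

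\bibitem{OSd} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem{OSk} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem{OSl} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).

\bibitem{Tobin} J. Tobin, \emph{Knot Floer filtration classes of topologically slice knots}, arXiv:1309.1999.

\end{thebibliography}

\end{document}
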